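\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sR}{\mathscr R}
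\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sd}{\operatorname{sd}}

\title{Global obstructions to the surjectivity of spectral morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Ng\^o conjectured that every point of the spectral base of a projective manifold comes from a Higgs bundle. He, Liu and Zhang found counterexamples in dimension at least nine, caused by a local obstruction. We show that in every dimension $n\geq3$ and every rank $r\geq3$, the spectral base can be parametrized by $\C^g$, with $g$ arbitrary, so that the image of the Hitchin morphism is the cone over any prescribed finitely generated subgroup of $\C^g$.

In particular, the Hitchin morphism can vanish identically while the spectral base has arbitrarily large dimension, and its image need not be constructible. The range of $n$ and $r$ is optimal, and the examples have no local obstruction.
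\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

\subsection{Motivation}

A Higgs bundle of rank $r$ on a projective manifold $X$ is a vector bundle $\sE$ of rank $r$ with an $\OO_X$-linear map $\theta\colon\sE\to\sE\otimes\Omega^1_X$ such that $\theta\wedge\theta=0$. The Hitchin morphism sends it to the coefficients of the characteristic polynomial of $\theta$, which form a point of
\[
A_X^r=\bigoplus_{i=1}^rH^0(X,\Sym^i\Omega^1_X).
\]
On a curve every point of $A^r_X$ is obtained; see \cite{Hitchin,BNR}. In general the components of $\theta$ commute, so its characteristic polynomial splits into linear factors at each point of $X$. This condition defines the \emph{spectral base} $S_X^r\subset A_X^r$ of Chen and Ng\^o \cite{CN}. Its points are called \emph{spectral data}, and a spectral datum is \emph{generically regular} if its $r$ roots are distinct at a general point of $X$. We write $\sd_X^r\colon\mathcal H_X^r\to S_X^r$ for the resulting \emph{spectral morphism} on isomorphism classes of Higgs bundles, and $\mathcal H_X^r(s)$ for its fibre over $s$.

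\begin{conjecture}[{\cite[Conjecture 5.2]{CN}}]\label{conj}
The map $\sd_X^r$ is surjective for every projective manifold $X$ and every $r$.
\end{conjecture}

The following results are known.
\begin{itemize}
\item The conjecture holds on surfaces, by Chen and Ng\^o \cite{CN} for generically regular data and by Song and Sun \cite{SS} in general.
\item It holds in rank two, by He and Liu \cite{HL}.
\item It holds on $K$-trivial manifolds, by Patel and Weissmann \cite{PW}, and for cyclic spectral data, by Sun \cite{Sun}.
\item Every spectral datum comes from a reflexive Higgs sheaf, by He, Liu and Mok \cite{HLM}.
\item He, Liu and Zhang \cite{HLZ} disproved the conjecture. For each $n\geq9$ they found an $n$-fold with an empty fibre in some rank $3\leq r\leq44$. Their obstruction is a complete local ring with no rank one maximal Cohen--Macaulay module.
\end{itemize}

An empty fibre leaves room for several weaker conjectures. The spectral morphism might still be dominant. Its image might be a smaller closed subvariety, or at least a constructible set, which could replace the spectral base. Finally, the local obstruction might be the only one. We show that all of these fail.

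\subsection{Main results}

For a subgroup $\Lambda\subset\C^g$, let $\C\Lambda=\{c\eta\mid c\in\C,\ \eta\in\Lambda\}$ be the cone over $\Lambda$.

\begin{theorem}\label{thm:main}
Let $n\geq3$, $r\geq3$ and $g\geq1$, and let $\Lambda\subset\C^g$ be a finitely generated subgroup. There are a projective manifold $X$ of dimension $n$ and a bijective morphism
\[
\C^g\longrightarrow S_X^r,\qquad v\longmapsto s_v,
\]
with $s_0=0$ and $s_v$ generically regular for $v\neq0$, such that:
\begin{enumerate}
\item $\mathcal H_X^r(s_v)\neq\emptyset$ if and only if $v\in\C\Lambda$;
\item for every closed point $x\in X$, every $s\in S_X^r$ is the spectral datum of a Higgs bundle over $\Spec\widehat\OO_{X,x}$.
\end{enumerate}
\end{theorem}

The choice $\Lambda=0$ makes every fibre empty except the one over the origin.

\begin{corollary}\label{cor:zero}
For all $n,r\geq3$ and $g\geq1$, there is a projective manifold $X$ of dimension $n$ with $\dim S_X^r=g$ on which every Higgs bundle of rank $r$ is nilpotent.
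\end{corollary}

For $\Lambda=\mathbb Z^g$ with $g\geq2$, the image is the cone over $\PP^{g-1}(\mathbb Q)$.

\begin{corollary}\label{cor:nonconstructible}
For all $n,r\geq3$, there is a projective manifold of dimension $n$ for which the image of the Hitchin morphism in rank $r$ is not constructible.
\end{corollary}

By \cite{SS,HL}, neither corollary extends to $n\leq2$ or to $r\leq2$. Thus each of the three properties ``surjective'', ``dominant'' and ``has constructible image'' holds for $\sd_X^r$ on all projective $n$-folds exactly when $\min(n,r)\leq2$.

The manifold in Corollary~\ref{cor:zero} depends on $r$. We do not know whether some manifold with a non-zero spectral datum has only nilpotent Higgs bundles in all ranks at once.

\subsection{Strategy and organization}

All non-zero spectral data on our threefold have the same normalized spectral cover $Y\to X$. The spectral variety of $s_v$ is non-normal along a fixed divisor, where three of its sheets are glued in a way that depends on $v$. At certain points of this divisor, a Higgs bundle with datum $s_v$ determines a class in the divisor class group of a completed local ring of $Y$, and this class determines the direction of a projection of $v$. Every direction occurs formally. However, the class must come from a divisor on $Y$, and we arrange that the available classes are those given by $\Lambda$.

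Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:local} carries out the local computation on the cone over a triple plane. Section~\ref{sec:global} places an arbitrary local cover on a projective threefold while controlling both the whole spectral base and the divisor classes. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

Several ideas come from earlier work. We follow \cite{HLZ} in compactifying a cone and in using forms from an abelian variety; the use of cones there goes back to Ma \cite{Ma}. Bogomolov and De Oliveira \cite{BdO} obtained symmetric differentials from subvarieties through a fixed point of a quotient of an abelian variety. General complete intersections with a prescribed singularity were used to control local class groups by Parameswaran and Srinivas \cite{PS} and by Brevik and Nollet \cite{BN}. For the study of non-graded modules through the blow-up of a cone, compare \cite{Chen}.

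\subsection*{Conventions}
A \emph{cover} is a finite surjective morphism from a normal, possibly disconnected, equidimensional variety. We identify sheaves on a cover with their direct images. For a Cartier divisor $D$, the subscheme defined by the square of its ideal is denoted by $2D$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral data and lattices}

Let $p\colon Y\to X$ be an irreducible cover of degree $r$ of a smooth variety, and let $\omega\in H^0(Y,p^*\Omega^1_X)$. The elementary symmetric functions of the $r$ conjugates of $\omega$ form a spectral datum $s$. The \emph{coefficients} of $\omega$ are its contractions with local vector fields on $X$. They generate a sheaf of $\OO_X$-algebras $\sA_\omega\subset K(Y)$. We use the spectral correspondence \cite[Proposition 6.3]{CN} in the following form.

\begin{lemma}\label{lem:lattice}
Assume that the conjugates of $\omega$ are distinct. Then $\mathcal H_X^r(s)\neq\emptyset$ if and only if $K(Y)$ contains a locally free $\OO_X$-module of rank $r$ that is stable under $\sA_\omega$. Stability may be checked in codimension one.
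\end{lemma}

\begin{proof}
Multiplication by $\omega$ is a Higgs field on such a module. Conversely, a Higgs field with datum $s$ has $r$ distinct joint eigenvalues at the geometric generic point. Its components therefore generate the $K(X)$-algebra $K(Y)$, and the generic fibre of the bundle is one-dimensional over $K(Y)$. The last assertion holds because locally free sheaves are reflexive.
\end{proof}

Symmetric differentials are birational invariants of projective manifolds, and membership in the spectral base can be tested on a dense open set. Hence $S_X^r$ is a birational invariant; see also \cite{SS}.

\subsection{Results from the literature}

Besides Bertini's theorems and resolution of singularities, we use the following.

\begin{theorem}\label{thm:cited}
\leavevmode
\begin{enumerate}
\item \textup{(Mumford \cite{Mumford})} If $\sL$ is ample on a normal projective surface $S$, then $H^1(S,\sL^{-1})=0$.
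\item \textup{(Ravindra--Srinivas \cite[Theorem 1]{RS})} Let $M$ be a normal projective variety of dimension at least four, and let $M'$ be a general member of a base point free ample linear system. Then $\Cl(M)\to\Cl(M')$ is an isomorphism.
\item \textup{(Bass \cite{Bass})} Over a noetherian ring of dimension $d$, a stably free module of rank greater than $d$ is free.
\item \textup{(Elkik \cite{Elkik})} Let $A$ be a henselian noetherian local ring. A finite $\widehat A$-module that is locally free off the closed point is the completion of a finite $A$-module.
\item \textup{(Raynaud--Gruson \cite{RG})} Let $Y\to X$ be a proper morphism of varieties that is flat over a dense open set $X^\circ$. There is a blow-up of $X$, with centre outside $X^\circ$, over which the strict transform of $Y$ is flat.
\end{enumerate}
\end{theorem}

\subsection{Sheaves on a blow-up}

Put $O=\C[[z_0,z_1,z_2]]$, and let $U$ be its punctured spectrum. Note that $H^1(U,\OO_U)=0$. Let $\widetilde U$ be the blow-up of the closed point of $\Spec O$, with exceptional plane $P=\PP^2$ and projection $\pi\colon\widetilde U\to P$. Let $t$ be the canonical section of $\OO(P)=\pi^*\OO(-1)$. For a sheaf $\sN$ on $\widetilde U$, write $\overline\sN=\sN|_P$ and $\sN(k)=\sN(-kP)$.

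\begin{lemma}\label{lem:blowup}
Let $\sN$ be a coherent sheaf on $\widetilde U$ without $t$-torsion.
\begin{enumerate}
\item If $H^2(\overline\sN(j))=0$ for all $j>k$, then $H^1(\widetilde U,\sN(k))\to H^1(P,\overline\sN(k))$ is surjective.
\item If $H^0(\overline\sN(j))=0$ for all $j<k$, then $H^1(\widetilde U,\sN(k))\to H^1(U,\sN)$ is injective.
\item If $\sN$ is locally free and $\overline\sN$ is a sum of line bundles, then $\sN|_U$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the exact sequences $0\to\sN(j+1)\to\sN(j)\to\overline\sN(j)\to0$. In (1), the theorem on formal functions gives $H^2(\sN(k+1))=0$. In (2), $H^1(U,\sN)$ is the direct limit of the groups $H^1(\sN(j))$ as $j\to-\infty$, and the transition maps from $j=k$ on are injective. In (3), all twists of $\mathscr End(\overline\sN)$ have vanishing $H^1$. So the identity of $\overline\sN$ lifts to a map $\pi^*\overline\sN\to\sN$. It is an isomorphism because $P$ contains all closed points of $\widetilde U$.
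\end{proof}

\section{A local example}\label{sec:local}

\subsection{A rank two bundle on the plane}

Let $E$ be the kernel of the surjection
\[
\begin{pmatrix}z_0&z_1&z_2&0\\0&z_0&z_1&z_2\end{pmatrix}\colon\OO_P(1)^4\longrightarrow\OO_P(2)^2.
\]
This is a twist of a Schwarzenberger bundle, with $c_1=0$ and $c_2=2$. Since $E\cong E^\vee$, it has a resolution $0\to\OO(-2)^2\to\OO(-1)^4\to E\to0$. Hence $E(1)$ is globally generated, and
\begin{equation}\label{eq:E}
H^0(E(k))=0\ \ (k\leq0),\qquad H^1(E(k))=0\ \ (k\neq-2,-1),\qquad H^2(E(k))=0\ \ (k\geq-3).
\end{equation}
The module $\bigoplus_kH^1(E(k))$ is the cokernel of the displayed matrix. It has a basis $e_0,e_1$ in degree $-2$ and a basis $f_0=z_0e_1$, $f_1=z_2e_0$ in degree $-1$. The variables $z_0,z_1,z_2$ send $ae_0+be_1$ to
\[
bf_0,\qquad -af_0-bf_1,\qquad af_1.
\]
Two facts follow. The linear multiples of any non-zero element of $H^1(E(-2))$ span $H^1(E(-1))$. Also, a general linear form $\ell$ induces an isomorphism $H^1(E(-2))\to H^1(E(-1))$.

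Fix such an $\ell$ and let $D\subset P$ be its zero line. Then $E(-1)|_D$ has no cohomology, so $E|_D$ is trivial and its sections lift uniquely to $2D$. Thus
\[
E|_{2D}=T\otimes\OO_{2D},\qquad T=H^0(D,E|_D)\cong\C^2.
\]
By \eqref{eq:E}, restriction $H^1(E(-2))\to T\otimes H^1(\OO_D(-2))\cong T$ is injective, hence bijective. We compose its inverse with multiplication by $\ell$ and \emph{identify $T$ with $H^1(P,E(-1))$}.

For $0\neq\tau\in T$, let $E_\tau\subset E$ be the preimage of $\OO_D\tau$. It is a vector bundle with $E/E_\tau\cong\OO_D$. By construction,
\begin{equation}\label{eq:line}
\ell\colon H^1(E_\tau(-2))\longrightarrow H^1(E(-1))=T\quad\text{is injective with image }\C\tau.
\end{equation}

\begin{lemma}\label{lem:split}
In a non-split extension $0\to E_\tau(-2)\to M\to\OO_P\to0$, the bundle $M$ is a sum of line bundles.
\end{lemma}

\begin{proof}
For $j<0$ we have $H^1(E_\tau(j))\subset H^1(E(j))$. Hence $H^1(M(k))=0$ for $k<0$. The same holds for $k=0,1$, because the extension class spans $H^1(E_\tau(-2))$ and its linear multiples span $H^1(E_\tau(-1))$. Moreover $H^2(M)$ is a quotient of $H^2(E(-3))=0$. So $M$ is $2$-regular, and $H^1(M(k))=0$ for all $k$. We conclude by Horrocks' splitting criterion.
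\end{proof}

\subsection{The cone over a triple plane}

On $\Proj\Sym(E(1))$, let $h$ be the tautological class and $H$ the pullback of a line. The class $h$ is base point free, and the canonical class is $-2h-H$. We have $h^3=1$, $h^2H=2$ and $hH^2=1$.

Let $Z\in|3h|$ be general. A general section of the globally generated rank four bundle $\Sym^3(E(1))$ has no zero. So $\rho\colon Z\to P$ is a smooth triple cover, as in \cite{Miranda}. On $Z$ we have
\begin{equation}\label{eq:Z}
\rho_*\OO_Z=\OO\oplus E(-3),\qquad K_Z=h-H,\qquad h^2=H^2=3,\qquad hH=6.
\end{equation}
In particular $Z$ is connected and $\chi(\OO_Z)=1$. We take $\ell$ general with respect to $Z$, so that $C=\rho^{-1}(D)$ is a smooth irreducible curve. Its genus is four.

Consider the pairs formed by a point of $\Proj\Sym(E(1))$ and a section of $3h$ vanishing doubly at that point along the fibre. They form a vector bundle over $\Proj\Sym(E(1))$, so the ramification divisor $R$ of $\rho$ is smooth by generic smoothness. Its class $h+2H$ is ample, so $R$ is irreducible. The pullback of the branch curve is therefore $2R+R'$, with $R'$ irreducible.

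Let $Y_0=\Spec\bigoplus_kH^0(Z,kH)$. This is a triple cover of $\mathbb A^3$, smooth outside its vertex $y_0$. On $\widetilde U$ consider the sheaves
\[
\sR_\tau=\OO\oplus\pi^*E_\tau(-2)\ \subset\ \sB'=\OO\oplus\pi^*E(-1)\ \subset\ \sB=\pi^*\rho_*\OO_Z=\OO\oplus\pi^*E(-3).
\]
On the second summands, the first inclusion is multiplication by $\delta=\pi^*\ell$ and the second is multiplication by $t^2$. These are subalgebras, because $\delta^2\sB'\subset\sR_\tau$ and $t^2\sB\subset\sB'$. In $\overline{\sR}_\tau$ and $\overline{\sB'}$ the second summand has square zero.

On $U$ we have $\sB'=\sB$, and the invertible $\sB|_U$-modules represent the classes in $\Cl(\widehat\OO_{Y_0,y_0})$. Put $D^\circ=\{\ell=0\}\subset U$. Then $\sR_\tau=\sB$ on $U\setminus D^\circ$, while
\begin{equation}\label{eq:2D}
\sB|_{2D^\circ}=\OO_{2D^\circ}\oplus(T\otimes\OO_{2D^\circ}),\qquad \sR_\tau|_U=\OO+\ell\tau\OO+\ell^2\sB .
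\end{equation}
Here $T$ is embedded in $\pi^*E(-3)$ by $t^3$, so its elements extend to sections of $t\sB'$ over $\pi^{-1}(2D)$.

Represent $\eta\in T=H^1(E(-1))$ by a \v Cech cocycle $(\eta_{ij})$. The series $\exp(\pi^*\eta_{ij})$ converge $t$-adically in $\sB'$. By Grothendieck's existence theorem they define an invertible $\sB'$-module $\sN_\eta$. Its restriction to $P$ is the extension
\begin{equation}\label{eq:ext}
0\longrightarrow E(-1)\longrightarrow\overline\sN_\eta\longrightarrow\OO_P\longrightarrow0
\end{equation}
with class $\eta$. For $m\in\mathbb Z$ put
\[
L_{m,\eta}=\bigl(\sN_\eta\otimes_{\sB'}\pi^*\rho_*\OO_Z(mh)\bigr)\big|_U .
\]
This defines a homomorphism $\mathbb Z\oplus T\to\Cl(\widehat\OO_{Y_0,y_0})$. Since $K_Z+3H=h+2H$, the $\OO_U$-dual of $L_{m,\eta}$ is $L_{1-m,-\eta}$.

\subsection{Free lattices}

Let $L$ be an invertible $\sB|_U$-module. A \emph{$\tau$-lattice} in $L$ is an $\sR_\tau$-submodule $M\subset L$ that is reflexive over $\OO_U$ and generates $L$ over $\sB$ in codimension one. It satisfies $\ell^2L\subset M$. We call $M$ \emph{free} if it is a trivial vector bundle on $U$, and \emph{invertible} if it is an invertible $\sR_\tau$-module.

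\begin{lemma}\label{lem:length}
At the generic point of $D^\circ$, the module $L/M$ has length at most three. If its length is less than three, it is killed by $\ell$.
\end{lemma}

\begin{proof}
At this point $\sB$ is a discrete valuation ring with uniformizer $\ell$, because $C$ is integral. Its residue field is a cubic extension of the residue field $\kappa$ of $\OO$, generated by $\tau$. Since $M$ contains a generator of $L$, we may assume $\sR_\tau\subset M\subset\sB$. The ring $\sR_\tau$ has colength three in $\sB$ and colength one in $\OO+\ell\sB$.

If $M\neq\sR_\tau$, choose $\beta\in M$ representing a non-zero element of the socle of $\sB/\sR_\tau$. Then $\ell\beta$ and $\ell\tau\beta$ lie in $\sR_\tau$. So the residues of $\beta$ and $\tau\beta$ lie in $\kappa+\kappa\tau$, which forces $\beta\in\OO+\ell\sB$. Hence $M\supset\OO+\ell\sB$.
\end{proof}

\begin{proposition}\label{prop:necessary}
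If $L_{m,\eta}$ contains a free $\tau$-lattice, then $\eta\in\C^*\tau$.
\end{proposition}

\begin{proof}
Let $M$ be a free $\tau$-lattice in $L=L_{m,\eta}$. The dual of $M$, multiplied by a suitable power of $\ell$, is a free $\tau$-lattice in $L_{1-m,-\eta}$. It is therefore enough to exclude $m\geq2$ and to treat $m=0$.

\smallskip
\noindent\emph{The case $m\geq2$.} Multiplication by $\ell^2$ on $L$ factors through $M$, so it kills $H^1(U,L)$. We show that this is impossible. By definition $L$ extends to a vector bundle $\sN$ on $\widetilde U$ with $\overline\sN=\rho_*\OO_Z(mh)$. Put $A_j=mh+jH$ and $k=-2m$.

For $j\leq k+1$ we have $A_jh=3m+6j<0$, so $H^0(Z,A_j)=0$. For $j\geq k+1$ we have
\[
(K_Z-A_j)H=3(k+1-j)\leq0 .
\]
In the case of equality, $K_Z-A_j=(m-1)(2H-h)$ is not numerically trivial. Hence $H^2(Z,A_j)=0$ for all $j\geq k+1$.

By Riemann--Roch and \eqref{eq:Z},
\[
h^1(Z,A_k)\geq-\chi(Z,A_k)=\tfrac92m(m-1)-1\geq8 .
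\]
The divisors $A_{k+1}$ and $A_{k+2}$ have degrees $3$ and $6$ on the genus four curve $C$. By Clifford's theorem, the kernel of $\ell^2\colon H^1(Z,A_k)\to H^1(Z,A_{k+2})$ has dimension at most
\[
h^0(C,A_{k+1})+h^0(C,A_{k+2})\leq2+4 .
\]
So $\ell^2\alpha\neq0$ for some $\alpha\in H^1(Z,A_k)$. By Lemma~\ref{lem:blowup}(1), $\alpha$ lifts to $\tilde\alpha\in H^1(\widetilde U,\sN(k))$. The class $\ell^2\tilde\alpha\in H^1(\widetilde U,\sN(k+2))$ is non-zero. By Lemma~\ref{lem:blowup}(2) it stays non-zero in $H^1(U,L)$, a contradiction.

\smallskip
\noindent\emph{The case $m=0$.} Let $\sM\subset\sN_\eta$ be the sheaf of sections that lie in $M$ at the generic point of $D^\circ$. Then $\sM|_U=M$. The quotient $\sN_\eta/\sM$ has no $t$-torsion and is killed by $\delta^2$. Restriction to $P$ gives an exact sequence
\[
0\longrightarrow\overline\sM\longrightarrow\overline\sN_\eta\longrightarrow Q\longrightarrow0,
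\]
where $Q$ is a sheaf on $2D$ with the same generic length $\mu$ as $L/M$. By Lemma~\ref{lem:length}, $\mu\leq3$, and $\ell Q=0$ if $\mu<3$.

We have $\overline\sN_\eta(-2)\subset\overline\sM\subset\overline\sN_\eta$, with quotients of dimension at most one. By \eqref{eq:E} and \eqref{eq:ext}, it follows that $H^0(\overline\sM(j))=0$ for $j<0$ and $H^2(\overline\sM(j))=0$ for $j\geq0$. As $H^1(U,M)=0$, Lemma~\ref{lem:blowup} gives $H^1(\overline\sM)=0$. Since $\chi(\overline\sN_\eta)=-1$, we obtain
\begin{equation}\label{eq:chi}
\chi(Q)=-1-h^0(\overline\sM).
\end{equation}

The sheaf $Q_1=Q/\ell Q$ is a quotient of $\overline\sN_\eta|_D\cong\OO_D\oplus\OO_D(-1)^2$, so $\chi(Q_1)\geq0$. The sheaf $Q_2=\ell Q$ is a quotient of $Q_1(-1)$, and it has rank at most one because $\mu\leq3$. So $\chi(Q_2)\geq-1$. By \eqref{eq:chi} both bounds are attained. Therefore
\[
H^0(\overline\sM)=0,\qquad Q_2\cong\OO_D(-2),\qquad\mu=3,\qquad Q_1\cong\OO_D(-1)^2 .
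\]
In particular $H^0(\overline\sN_\eta)=0$, which means that $\eta\neq0$.

The summand $\OO_D$ maps to zero in $Q_1$. Hence $E(-1)$ surjects onto $Q_1$, and so onto $Q$. Equivalently, $\overline\sM\to\OO_P$ is surjective. Let $K=\overline\sM\cap E(-1)$ be its kernel. The summand $E_\tau(-2)$ of $\overline\sR_\tau$ acts on $\overline\sN_\eta$ through the quotient $\OO_P$, and it preserves $\overline\sM$. Thus $K\supset\ell E_\tau(-2)$. The sheaf $E(-1)/\ell E_\tau(-2)$ is pure of generic length three and surjects onto $Q$, so $K=\ell E_\tau(-2)$. Hence \eqref{eq:ext} is the pushout of an extension of $\OO_P$ by $E_\tau(-2)$, and $\eta\in\C\tau$ by \eqref{eq:line}.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $\eta\in\C^*\tau$ and $L=L_{0,\eta}$.
\begin{enumerate}
\item The $\sB|_{D^\circ}$-module $L|_{D^\circ}$ is trivial. For every generator $\sigma$ of it, there is an invertible $\tau$-lattice whose image in $L|_{D^\circ}$ is $\OO_{D^\circ}\sigma$.
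\item Every invertible $\tau$-lattice in $L$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:line} we may choose the cocycle $(\eta_{ij})$ with values in $\ell E_\tau(-2)$. Its exponential defines an invertible $\sR_\tau$-module $\sM_0\subset\sN_\eta$, and $\overline\sM_0$ is a sum of line bundles by Lemma~\ref{lem:split}. Put $M_0=\sM_0|_U$. The transition functions are $1$ modulo $\ell$, so the local generators of $M_0$ glue to a generator $\sigma_0$ of $L|_{D^\circ}$.

By \eqref{eq:2D}, we have $H^0(kD^\circ,\sB)=O/\ell^k\oplus(T\otimes O/\ell^k)$ for $k=1,2$. So every unit of $\sB$ on $D^\circ$ lifts to a unit $w$ on $2D^\circ$. Since $\ell^2L\subset M_0$, the product $wM_0$ is a well-defined invertible $\tau$-lattice. Taking $w$ to lift $\sigma/\sigma_0$ proves (1).

Let $M$ be any invertible $\tau$-lattice. Its image in $L|_{D^\circ}$ is a line bundle on $D^\circ$, hence trivial. So $M$ has the same image as some $wM_0$. Locally $M=(1+\ell\epsilon)wM_0$ with $\epsilon\in\sB$, and the classes of these $\epsilon$ glue to a section of
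\[
\sB/(\OO+\tau\OO+\ell\sB)=(T/\C\tau)\otimes\OO_{D^\circ}.
\]
This section lifts to $T\otimes O/\ell$. Changing $w$, we may thus assume that $M=wM_0$, and after rescaling that $w\in1+T\otimes O/\ell^2$.

Such a $w$ has local lifts in $1+t\sB'$ on $\widetilde U$. Their ratios lie in $1+t\delta^2\sB'\subset1+t\sR_\tau$. So $w\sM_0$ is a vector bundle extending $M$ whose restriction to $P$ is $\overline\sM_0$. Now (2) follows from Lemma~\ref{lem:blowup}(3).
\end{proof}

\section{From local to global}\label{sec:global}

\subsection{Setup and statement}

Let $X_1$ be a smooth affine variety of pure dimension three, and let $\Sigma$ consist of one point in each connected component. Let $p_1\colon Y_1\to X_1$ be a cover of degree $r\geq3$. Let $f\in\OO(X_1)$ define a reduced divisor which contains $\Sigma$ and outside which $p_1$ is \'etale. Finally, let $v\mapsto F_v$ be a linear map from $\C^g$ to the functions of trace zero on $Y_1$.

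\begin{theorem}\label{thm:global}
After shrinking $X_1$ around $\Sigma$, there exist
\begin{itemize}
\item a smooth projective threefold $X$ and an irreducible cover $p\colon Y\to X$ of degree $r$,
\item a linear map $\C^g\to H^0(Y,p^*\Omega_X^1)$, $v\mapsto\omega_v$,
\item an affine open set $X'\subset X$, a function $u\in\OO(X')$, and an isomorphism between the completion of $p^{-1}(X')\to X'$ along $u=0$ and the completion of $p_1$ along $f=0$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item The spectral data $s_v$ of the forms $\omega_v$ give a bijective morphism $\C^g\to S_X^r$, and $s_v$ is generically regular for $v\neq0$.
\item In the completion, $\omega_v\equiv d(fF_v)$ modulo $f^2p^*\Omega^1_X$.
\item If $v\neq0$, then $\sA_{\omega_v}=p_*\OO_Y$ at the codimension one points of $X'\setminus\{u=0\}$.
\item Over a neighbourhood of $\Sigma$, every Weil divisor on $Y$ is linearly equivalent to an integral combination of the components of $\{f=0\}\subset Y_1$.
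\end{enumerate}
\end{theorem}

Here and below, the isomorphism of completions is used to regard $\Sigma$ and the divisors $f=0$ as subsets of $X$ and $Y$. The proof occupies the rest of this section.

Put $G=\mathfrak S_r$, and let $G_1$ be the stabilizer of $1$. Let $W_1\to X_1$ be the $G$-cover whose general fibre is the set of orderings of the fibre of $p_1$, so that $Y_1=W_1/G_1$. Choose an abelian variety $A_0$ of dimension $g$, identify $\C^g$ with $H^0(A_0,\Omega^1)$, and set
\[
A=\Bigl\{(a_1,\dots,a_r)\in A_0^r\Bigm|\sum a_i=0\Bigr\},\qquad V=H^0(A,\Omega_A^1)=(\C^g)^r/\C^g .
\]
Write $v^{(i)}\in V$ for the pullback of $v\in\C^g$ by the $i$th projection. Sending $v^{(i)}$ to the $i$th conjugate of $F_v$ defines an equivariant morphism $F\colon W_1\to V^\vee$.

\subsection{An invariant complete intersection}

Choose an equivariant closed embedding $y\colon W_1\to V_1$ into a representation containing four copies of the regular representation. We obtain an equivariant closed embedding
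\[
\iota=(f,y,F)\colon W_1\longrightarrow\bV=\C\oplus V_1\oplus V^\vee .
\]
Denote the coordinates of $\bV$ by $(u,y,\zeta)$, and write $\bV=\bV^G\oplus\bV'$ as representations. The coordinates of $\bV'$ satisfy monic equations over $\OO(X_1)$ on $W_1$. We enlarge $V_1$ by trivial summands so that the coefficients of these equations are among the invariant coordinates. Then, on $W_1$, the $\bV'$-component of $(1,y,F)$ is bounded in norm by a constant multiple of its $\bV^G$-component. So the closure of $\{[1:y:F]\}$ in $\PP(\bV)$ is disjoint from $\PP(\bV')$.

Put $c=\dim\bV-3$. Since $\dim\PP(\bV')<c$, there are invariant homogeneous polynomials $\kappa_1,\dots,\kappa_c$ of the same degree such that
\begin{equation}\label{eq:kappa}
\kappa_i(1,y,F)=0\ \text{ on }W_1,\qquad\{\kappa_1=\dots=\kappa_c=0\}\cap\PP(\bV')=\emptyset .
\end{equation}

Over $f\neq0$ the action on $W_1$ is free, so the conormal bundle of $\iota$ descends to a bundle of rank $c\geq3$ on $X_1\setminus\{f=0\}$. For $x\in\Sigma$, the ring $\OO_{X_1,x}[1/f]$ has dimension two. Its finite projective modules are stably free, because $\OO_{X_1,x}$ is regular local. We apply Theorem~\ref{thm:cited}(3) and clear denominators. This gives invariant polynomials $\varphi_1,\dots,\varphi_c$ vanishing on $\iota(W_1)$, and an invariant polynomial $e$ that is non-zero over $\Sigma$, such that the $d\varphi_i$ are independent along $\iota(W_1)\cap\{ef\neq0\}$. Replace $X_1$ by $\{e\neq0\}$.

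Choose an integer $M$ larger than all $\deg\varphi_i$ and $2\deg\kappa_i$. Put
\[
\Phi_i=\kappa_i^2+u^M\varphi_i(u,y/u,\zeta/u),\qquad\beta(u,y,\zeta)=(u,uy,u\zeta).
\]
Each $\Phi_i$ is an invariant polynomial with lowest order term $\kappa_i^2$. The functions $\Phi_i\circ\beta$ vanish on $\iota(W_1)$, and their differentials there are $f^Md\varphi_i$. So their Jacobian matrix $J$ along $\iota$ is surjective where $f\neq0$. Hence there are an integer $K\geq0$ and a matrix $J'$ over $\OO(W_1)$ with
\begin{equation}\label{eq:jac}
JJ'=f^K\cdot\mathrm{Id}.
\end{equation}
By averaging, we may assume that the columns of $J'$ are equivariant maps $W_1\to\bV$. Fix $N\geq\max(M,2K+4)$.

Let $\mathbf P$ be the projective completion of $\C\oplus V_1$. Put $\bM=\mathbf P\times A$ and $o=(0,0)\in\bM$. Choose equivariant algebraic coordinates $\zeta\colon(A,0)\to(V^\vee,0)$ such that
\begin{equation}\label{eq:zeta}
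\xi-d\langle\xi,\zeta\rangle\in\fm_{A,0}^2\,\Omega_A^1\qquad(\xi\in V).
\end{equation}
Then $(u,y,\zeta)$ are \'etale coordinates at $o$, and we regard $\Phi_i$ as an element of $\OO_{\bM,o}$.

Let $\sL$ be the pullback of a sufficiently ample line bundle on $\bM/G$, trivialized near $o$ by an invariant section. For each $i$, consider the linear system of invariant sections of $\sL$ that are congruent to a scalar multiple of $\Phi_i$ modulo $\fm_o^N$. It embeds $(\bM\setminus o)/G$. Choose successively general members $\Psi_1,\dots,\Psi_c$ of these systems, scaled so that $\Psi_i\equiv\Phi_i$ modulo $\fm_o^N$. Put
\[
W_0=\{\Psi_1=\dots=\Psi_c=0\},\qquad W^\circ=W_0\setminus o .
\]
The locus where $G$ does not act freely has codimension at least four in $\bM$. So $W^\circ$ is a smooth threefold with a free action of $G$. Being a connected complete intersection with at most one singular point, $W_0$ is normal and irreducible.

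\subsection{Recovering the local cover}

Let $B$ be the $f$-adic completion of $\OO(W_1)$. The map $\beta$ is a chart of the blow-up of $o$, and $\Psi_i\circ\beta\equiv\Phi_i\circ\beta$ modulo $u^N$ in the $u$-adic completion of $\C[\bV]$. We use Newton's method, as in Tougeron's implicit function theorem. For $\epsilon\in(B^G)^c$, Taylor's formula and \eqref{eq:jac} give
\[
(\Psi\circ\beta)(\iota+f^{K+3}J'\epsilon)=f^{2K+3}\bigl(\epsilon+f\,\Theta(\epsilon)\bigr),
\]
where $\Theta$ is a vector of $f$-adically convergent power series over $B^G$. The contraction $\epsilon\mapsto-f\Theta(\epsilon)$ has a fixed point. It yields an equivariant solution $\iota'$ of $\Psi\circ\beta=0$ with
\begin{equation}\label{eq:iota}
\iota'\equiv\iota\pmod{f^3}.
\end{equation}

Let $S$ be the $u$-adic completion of the coordinate ring of the part $e\neq0$ of this chart of $\operatorname{Bl}_oW_0$. Since $B$ has no $f$-torsion, $\iota'$ defines an equivariant homomorphism $S\to B$, which sends $u$ to a unit times $f$. It is surjective modulo $u$ by \eqref{eq:iota}, hence surjective.

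By excellence, $S$ is reduced and $B$ is normal. Both rings have dimension three at every maximal ideal. So $\Spec B$ is a union of irreducible components of $\Spec S$, and $B$ is a direct factor of the normalization of $S$. Normalization commutes with completion. Therefore the normalization $\overline W$ of $\operatorname{Bl}_oW_0$ has a $G$-stable affine open set $W'$, lying over our chart, whose $u$-adic completion is $B$.

The quotient $X'=W'/G$ is smooth. Indeed, its completion along $u=0$ is that of $X_1$, and the rest of it is open in $W^\circ/G$. Let $X\to\overline W/G$ be a projective resolution that is an isomorphism over the smooth locus. Let $\gamma\colon W\to X$ be the normalization of $X$ in $K(W_0)$, and put $Y=W/G_1$. This gives the cover and the isomorphism of completions in Theorem~\ref{thm:global}.

\subsection{The spectral base}

We identify $\xi\in V$ with its pullback to $W$.

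\begin{lemma}\label{lem:forms}
Every $\xi\in V$ is a regular section of $\gamma^*\Omega_X^1$. If $\xi\neq0$, its zero locus in $W^\circ$ contains no complete curve and no divisor.
\end{lemma}

\begin{proof}
Since $\gamma$ is \'etale on $W^\circ$, we need only check regularity along a prime divisor $\Gamma\subset W$ over $o$. The tangent cone of $W_0$ lies in the zero locus of the $\kappa_i$. By \eqref{eq:kappa}, the ideal $\fm_o\OO_{W,\Gamma}$ is therefore generated by an invariant coordinate, which is a rational function on $X$. So $\fm_o\OO_{W,\Gamma}\subset z\OO_{W,\Gamma}$, where $z$ is a uniformizer of $X$ along $\gamma(\Gamma)$. In characteristic zero we have $z\Omega^1_W\subset\gamma^*\Omega_X^1$ at $\Gamma$. Hence
\[
d(z\psi)=\psi\,dz+z\,d\psi\in\gamma^*\Omega_X^1\qquad(\psi\in\OO_{W,\Gamma}).
\]
This applies to the coordinates $\zeta$, whose differentials generate $\Omega^1_A$ at $0$.

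On $W^\circ$ we have the conormal sequence
\begin{equation}\label{eq:conormal}
0\longrightarrow(\sL^{-1})^{\oplus c}\longrightarrow\Omega^1_{\mathbf P}\oplus(V\otimes\OO)\longrightarrow\Omega^1_{W^\circ}\longrightarrow0 .
\end{equation}
If $\xi\neq0$ vanished along a complete curve, it would give a non-zero section of $(\sL^{-1})^{\oplus c}$ on that curve. This contradicts ampleness. Finally, every divisor in $W_0$ contains a complete curve avoiding $o$.
\end{proof}

The form $v^{(1)}$ is $G_1$-invariant, so it descends to $\omega_v\in H^0(Y,p^*\Omega_X^1)$. Property (2) follows from \eqref{eq:zeta} and \eqref{eq:iota}, because $d(f^3\psi)\in f^2\gamma^*\Omega_X^1$ for $\psi\in B$.

Let $v\neq0$. By Lemma~\ref{lem:forms}, the conjugates $v^{(i)}$ are distinct at every codimension one point of $W^\circ$. Thus the coefficients of $\omega_v$ separate the corresponding geometric fibres of the \'etale map $p$. Nakayama's lemma gives property (3).

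\begin{lemma}\label{lem:all}
The roots of every spectral datum on $X$ belong to $V$.
\end{lemma}

\begin{proof}
Let $\widetilde W\to W_0$ be an irreducible cover over whose function field a given root $\sigma$ is defined. The coefficients of $\sigma$ are integral over $\OO_X$. So $\sigma$ is a regular section of the pullback of $\Omega^1_{W^\circ}$.

Let $\widetilde S\subset\widetilde W$ be the preimage of a general very ample divisor in $W_0$. It is a normal irreducible projective surface lying over $W^\circ$. By Theorem~\ref{thm:cited}(1), $\sigma|_{\widetilde S}$ lifts to the middle term of \eqref{eq:conormal}. The map $\widetilde S\to\mathbf P$ is not constant, since $u$ is not constant on $W_0$. So the pullback of $\Omega^1_{\mathbf P}$ has no sections, by the Euler sequence. Thus $\sigma$ agrees on $\widetilde S$ with some $\xi\in V$.

Two such surfaces meet in a complete curve, so $\xi$ is independent of the surface by Lemma~\ref{lem:forms}. Hence $\sigma=\xi$.
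\end{proof}

It follows that $S_X^r$ is the set of $G$-invariant effective zero-cycles of degree $r$ in $V$. We have $V^G=0$, and the stabilizers of points of $V$ are Young subgroups. The only proper Young subgroups of index at most $r$ are the conjugates of $G_1$. So a non-zero datum is the orbit of $v^{(1)}$ for some $v\neq0$, and $v$ is unique because $r\geq3$. The components of $s_v$ are polynomials in $v$. This proves property (1).

\subsection{Divisor classes}

Let $\bM_0\subset\bM$ be the locus where $G$ acts freely, and put $\bM_i=\bM_0\cap\{\Psi_1=\dots=\Psi_i=0\}$. These varieties are smooth and irreducible, and $\bM_c=W^\circ$. For $i<c$, the linear system containing $\Psi_{i+1}$ embeds $\bM_i/G$ in a projective space. The normalization of its closure in $K(\bM_i/G_1)$ contains $\bM_i/G_1$ as an open set. Theorem~\ref{thm:cited}(2), applied to this normalization, shows that
\[
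\Pic(\bM_i/G_1)\longrightarrow\Pic(\bM_{i+1}/G_1)
\]
is surjective. Hence every line bundle on $W^\circ/G_1$ comes from a $G_1$-linearized line bundle on $\bM$.

The group $G_1$ acts on the fibre at $o$ by the trivial or the sign character. Both extend to $G$, and a character of $G$ defines a line bundle on $W^\circ/G\subset X$. After twisting by it, our bundle has an invariant rational section that is regular and non-zero at $o$.

Thus every Weil divisor on $Y$ is linearly equivalent to a sum of three divisors: one pulled back from $X$, one disjoint from the preimage of $o$, and one contained in that preimage. The first two are principal over a neighbourhood of $\Sigma$. Over $X'$, the preimage of $o$ is the divisor $u=0$. This proves property (4) and completes the proof of Theorem~\ref{thm:global}.\qed

\section{Projective examples}\label{sec:proof}

Fix $r$, $g$ and $\Lambda$ as in Theorem~\ref{thm:main}, and let $\eta_1,\dots,\eta_\nu$ generate $\Lambda$.

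\subsection{The choice of local data}

One copy of the local example detects a direction in the plane $T$. We use $g$ copies to detect a direction in $\C^g$.

\begin{lemma}\label{lem:proj}
There are linear maps $\lambda_1,\dots,\lambda_g\colon\C^g\to T$, each injective on $\Lambda$, with the following property. If $v\in\C^g$, and $\C^*\lambda_j(v)$ meets $\lambda_j(\Lambda)$ for every $j$ with $\lambda_j(v)\neq0$, then $v\in\C\Lambda$.
\end{lemma}

\begin{proof}
Take the $\lambda_j$ very general. They are injective on the countable group $\Lambda$, and their kernels have zero intersection. This settles the case $\Lambda=0$.

Otherwise, fix non-zero $\eta'_1,\dots,\eta'_g\in\Lambda$. The function $v\mapsto\det(\lambda_jv,\lambda_j\eta_j')$ is a general linear form vanishing at $\eta'_j$. By a dimension count, these $g$ forms have no common zero in $\PP^{g-1}$ outside the points $[\eta'_j]$. There are countably many tuples $(\eta_j')$, so this holds for all of them at once. A vector $v$ as in the statement is a common zero for some tuple.
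\end{proof}

For each $j$, Theorem~\ref{thm:cited}(4) gives a connected affine \'etale neighbourhood $(X^j,x_j)$ of $0\in\mathbb A^3$ with the following property. The triple cover $Y^j=Y_0\times_{\mathbb A^3}X^j$ carries Weil divisors $\Gamma_{ij}$ whose classes in the completion at the point $y_j$ over $x_j$ are $L_{0,\lambda_j(\eta_i)}$. We may assume that $x_j$ is the only point over $0$.

Replace $\Gamma_{ij}$ by a general member of a linear system in its class that embeds $Y^j\setminus y_j$. Its preimage in the Galois closure of $Y^j\to X^j$ is irreducible by Bertini's theorem. Hence the pullback to $Y^j$ of the image of $\Gamma_{ij}$ is reduced and has at most two components. Their classes at $y_j$ are $\pm[\Gamma_{ij}]$.

Let $X_1=\coprod X^j$ and $\Sigma=\{x_1,\dots,x_g\}$. Over $X^j$, let $Y_1$ be the disjoint union of $Y^j$ and $r-3$ copies of $X^j$. After shrinking, let $f$ be a reduced equation of the union of the branch divisor, the prime divisors $D_j=\{\ell=0\}\subset X^j$, and the images of the $\Gamma_{ij}$. The cones over $R$, $R'$ and $C$ are analytically irreducible, with classes $L_{1,0}$, $L_{-2,0}$ and $L_{0,0}$. Therefore
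\begin{equation}\label{eq:classes}
\text{every component of $\{f=0\}$ through $y_j$ has class $L_{m,\eta}$ with $m\in\mathbb Z$, $\eta\in\lambda_j(\Lambda)$.}
\end{equation}

It remains to choose $F_v$. Let $\fp$ run over the generic points of $\{f=0\}\subset X_1$. At each of them choose a linear map $v\mapsto\epsilon_v\in\OO_{X_1,\fp}$ such that $\epsilon_v$ is a unit for $v\neq0$. We impose the following congruences.
\begin{itemize}
\item If $\fp$ is not the generic point of some $D_j$, choose a generator $\vartheta$ of the $\OO_{X_1,\fp}$-algebra $\OO_{Y_1,\fp}$; it exists because the residue characteristic is zero. We require $F_v\equiv\epsilon_v\vartheta$ modulo $f$.
\item At the generic point of $D_j$, we use \eqref{eq:2D} on the factor $Y^j$ and require
\[
F_v\equiv\bigl(\ell\,\lambda_j(v),\ \epsilon_v,\ 2\epsilon_v,\ \dots,\ (r-3)\epsilon_v\bigr)\pmod{\ell^2}.
\]
\end{itemize}
The Chinese remainder theorem gives rational functions $F_v$, linear in $v$, satisfying these congruences. We multiply them by a common denominator in $\OO(X_1)$ that is a unit at each $\fp$, and then subtract $\frac1r\operatorname{tr}F_v$.

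Apply Theorem~\ref{thm:global} to these data. We keep the names $D_j$ and $\Gamma_{ij}$ for the closures in $X$ and $Y$, and write $\sC=p_*\OO_Y$ and $\sA_v=\sA_{\omega_v}$. On the punctured formal neighbourhood $U$ of $x_j$ we have $\sC=\sB\times\OO^{r-3}$. On a punctured Zariski neighbourhood of $x_j$, the sheaf $\sC|_{2D_j}$ has a basis
\begin{equation}\label{eq:basis}
1,\ e_4,\dots,e_r,\ \tau_1,\tau_2,
\end{equation}
where the $e_i$ are the idempotents of the trivial sheets and $\tau_1,\tau_2$ is a basis of $T$. For $0\neq\tau\in T$, let $\sC_\tau\subset\sC$ be the preimage of the span of $1,e_4,\dots,e_r,\ell\tau$. It restricts to $\sR_\tau\times\OO^{r-3}$ on $U$.

\begin{lemma}\label{lem:order}
Let $v\neq0$. If $\tau=\lambda_j(v)\neq0$, then $\sA_v=\sC_\tau$ in codimension one near $x_j$. If $\lambda_j(v)=0$, then $\sA_v\subset\sC_\tau$ there for every $\tau$.
\end{lemma}

\begin{proof}
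Outside $f=0$ this is Theorem~\ref{thm:global}(3). At a generic point $\fp$ of $f=0$ we use Theorem~\ref{thm:global}(2), and compute over the completed strict henselization. Let $\partial$ be a vector field with $\partial f=1$. The corresponding coefficient of $\omega_v$ is $F_v+f\partial F_v$ modulo $f^2$.

Suppose that $\fp$ is not the generic point of $D_j$. On a branch $q^e=f$ of the cover, write $F_v=a_0+a_1q+\cdots$. The coefficient is congruent to $a_0$ modulo $q$. If $e>1$, it is congruent to $a_0+(1+1/e)a_1q$ modulo $q^2$. An element generates the whole algebra exactly when its constant terms on the branches have distinct residues and its linear terms on the ramified branches are units. This holds for $F_v$, so it holds for the coefficient.

At the generic point of $D_j$ the cover is \'etale. Modulo $\OO_X$ and $\ell^2$, every coefficient of $\omega_v$ has first component in $\ell\lambda_j(v)\OO_X$. This gives the inclusions.

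Now let $\tau=\lambda_j(v)\neq0$. After subtracting an element of $\OO_X$, the coefficient attached to $\partial$ has first component $\ell\tau'$, where $\tau'$ is a unit of $\OO_X$ times $\tau$ modulo $\ell$. Its other components have distinct non-zero residues. So the algebra it generates is $\OO_X[\ell\tau']\times\OO_X^{r-3}$. As $1,\tau',\tau'^2$ is a basis of the cubic factor, this algebra is $\sC_\tau$.
\end{proof}

\subsection{Empty fibres}

\begin{proposition}\label{prop:empty}
If $s_v$ comes from a Higgs bundle on a Zariski neighbourhood of $\Sigma$, then $v\in\C\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $v\neq0$. Regard the bundle as $\sE\subset K(Y)$, by Lemma~\ref{lem:lattice}. Fix $j$ with $\tau=\lambda_j(v)\neq0$. By Lemma~\ref{lem:order}, $\sE$ is stable under $\sC_\tau$. Hence its completion at $x_j$ splits along the factors of $\sR_\tau\times\OO^{r-3}$. The first summand is free over $O$, so it gives a free $\tau$-lattice in an invertible $\sB|_U$-module $L$.

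This $L$ is the restriction of the reflexive hull of $\OO_Y\cdot\sE$, which is the sheaf of a Weil divisor on an open subset of $Y$. By Theorem~\ref{thm:global}(4) and \eqref{eq:classes}, $L\cong L_{m,\eta}$ with $\eta\in\lambda_j(\Lambda)$. Proposition~\ref{prop:necessary} gives $\eta\in\C^*\lambda_j(v)$. We conclude by Lemma~\ref{lem:proj}.
\end{proof}

\subsection{A uniform modification}

To realize all of $\C\Lambda$, we need infinitely many lattices to be locally free on one birational model. Flattening them one at a time would not terminate. We first modify $X$ along the $D_j$ so that the local structure near $x_j$ extends over the whole divisor.

After blowing up away from $\Sigma$, we may assume that $\Delta=\bigcup D_j$ is smooth. Put $\sL_i=p_*\OO_Y(\sum_j\Gamma_{ij})\subset K(Y)$. Choose an effective ample divisor $B$, disjoint from $\Sigma$, such that the following hold outside $B\cup\Sigma$:
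\begin{itemize}
\item[(a)] $\sC$ is locally free, and $\sC|_{2\Delta}$ has the basis \eqref{eq:basis};
\item[(b)] $\sL_i$ is an invertible $\sC$-module, and $\sL_i|_\Delta$ has a generator $\sigma_i$;
\item[(c)] locally $\omega_v\in\sC\,d\ell+\ell\,\sC\otimes\Omega^1_X$ for all $v$, where $\ell$ now denotes a local equation of $\Delta$.
\end{itemize}
For (b), note that the direct image of $\sL_i|_{\Delta\setminus\Sigma}$ across $x_j$ is a finite module over that of $\sC|_{\Delta\setminus\Sigma}$. It becomes free of rank one after completion, by Proposition~\ref{prop:sufficient}(1), so it is free near $x_j$. Condition (c) may be checked at the generic points of $\Delta$, where it follows from Theorem~\ref{thm:global}(2).

\begin{lemma}\label{lem:modification}
There is a projective manifold $X^\sharp$ containing $X\setminus B$ as a dense open set, in which the closure $\Delta^\sharp$ of $\Delta\setminus B$ is isomorphic to $\Delta$, and such that the following hold on $X^\sharp\setminus\Sigma$.
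\begin{enumerate}
\item $\sC$ extends to a locally free algebra $\sC^\sharp\subset K(Y)$ containing the coefficients of all $\omega_v$.
\item The basis \eqref{eq:basis} induces a decomposition
\[
\sC^\sharp|_{2\Delta^\sharp}=\OO\oplus\bigl(\mathscr J\otimes\langle e_4,\dots,e_r,\tau_1,\tau_2\rangle\bigr)
\]
for a line bundle $\mathscr J$ defined on all of $2\Delta^\sharp$. The line bundle $\mathscr K=\mathscr J(-\Delta^\sharp)|_{\Delta^\sharp}$ satisfies $H^1(\Delta^\sharp,\mathscr K)=0$.
\item $\sL_i$ extends to an invertible $\sC^\sharp$-module $\sL_i^\sharp\subset K(Y)$ whose restriction to $\Delta^\sharp$ is generated by $\sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ denote a local equation of $B$. For $k\geq2$, let $X_k\to X$ be the affine modification obtained by adjoining $\ell'=\ell/b^k$. It is smooth and contains $X\setminus B$. The complement is the divisor $b=0$, which lies over $\Delta\cap B$. The divisor $\Delta^\sharp=\{\ell'=0\}$ is isomorphic to $\Delta$ and has conormal bundle $\OO_\Delta(kB-\Delta)$.

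Cover $\Delta\cap B$ by finitely many affine open sets that avoid $\Sigma$ and on which $\ell$ and $b$ are defined. On each of them, lift \eqref{eq:basis} from $2\Delta$ to $\sC[1/b]$, with $1$ lifted to $1$, and let $\mathscr F$ be the $\OO_X$-span of the lifts. Also lift $\sigma_i$ to $\tilde\sigma_i\in\sL_i[1/b]$. By (a)--(c) there is an integer $a\geq1$, independent of $k$, such that
\[
\mathscr F\subset b^{-a}\sC,\qquad b^a\sC\subset\mathscr F+\ell b^{-a}\sC,\qquad b^a\sL_i\subset\sC\tilde\sigma_i+\ell b^{-a}\sL_i,
\]
and $b^a\omega_v\in\sC\,d\ell+\ell\,\sC\otimes\Omega_X^1$. We may also assume that, on overlaps, the lifts of \eqref{eq:basis} differ by elements of $\ell^2b^{-a}\sC$, and those of $\sigma_i$ by elements of $\ell b^{-a}\sL_i$.

Take $k>6a$, and use the subscript $k$ for the $\OO_{X_k}$-submodules of $K(Y)$ generated by these sheaves. Since $\ell=b^k\ell'$, Nakayama's lemma gives, near $b=0$,
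\[
b^a\sC_k\subset\mathscr F_k\subset b^{-a}\sC_k,\qquad b^a\sL_{i,k}\subset\sC_k\tilde\sigma_i .
\]
Near $b=0$ we define
\[
\sC^\sharp=\OO_{X_k}+b^{3a}\mathscr F_k,\qquad\sL_i^\sharp=\sC^\sharp\tilde\sigma_i .
\]
The sheaf $\sC^\sharp$ is locally free and contains $b^{4a}\sC_k$. It is therefore an algebra, and it does not depend on the chart. It contains the coefficients of $\omega_v$, which lie in $b^{k-1-a}\sC_k$. The ratio of two lifts $\tilde\sigma_i$ lies in $1+b^{k-2a}\sC_k\subset1+b\sC^\sharp$, so $\sL_i^\sharp$ does not depend on the chart either. These sheaves agree with $\sC$ and $\sL_i$ where $b\neq0$.

Thus (1)--(3) hold on $X_k\setminus\Sigma$, with $\mathscr J=\OO(-3aB)$ and $\mathscr K=\OO_\Delta((k-3a)B-\Delta)$. The vanishing in (2) holds once $k$ is large, since $B$ is ample.

Now choose a smooth projective compactification $\overline X$ of $X_k$. Extend $\sC^\sharp$ to $\overline X\setminus\Sigma$ by taking all integral elements whose restrictions lie in $\sC^\sharp$. This is a coherent algebra. It contains the coefficients of the $\omega_v$, because $s_v$ is regular on $\overline X$. Extend the $\sL_i^\sharp$ to coherent fractional ideals, and blow up $\Spec\sC^\sharp$ to make them invertible.

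Finally, flatten the resulting variety over $\overline X\setminus\Sigma$ by Theorem~\ref{thm:cited}(5), and resolve the base. All centres lie over $\overline X\setminus X_k$, so we obtain a projective manifold $X^\sharp\supset X_k$. The flattened morphism is proper, flat and generically finite, hence finite. Its structure sheaf and the pullbacks of the invertible ideals are the required extensions. The divisor $\Delta^\sharp\subset X_k$ is complete, so it remains closed in $X^\sharp$.
\end{proof}

\subsection{Non-empty fibres}

\begin{proposition}\label{prop:nonempty}
If $v\in\C\Lambda$, then $\mathcal H^r_{X^\sharp}(s_v)\neq\emptyset$.
\end{proposition}

\begin{proof}
We may assume that $v\in\C^*\eta$ with $0\neq\eta=\sum n_i\eta_i\in\Lambda$. Then $\lambda_j(v)\neq0$ for all $j$. Put $\sL^\sharp=\prod(\sL_i^\sharp)^{n_i}$ and $\sigma=\prod\sigma_i^{n_i}$. On the punctured formal neighbourhood of $x_j$ we have
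\[
\sL^\sharp\cong L_{0,\lambda_j(\eta)}\times\OO^{r-3}.
\]

On $X^\sharp\setminus\Sigma$, let $\sR^\sharp\subset\sC^\sharp$ consist of the sections whose restriction to the $j$th component of $2\Delta^\sharp$ lies, for each $j$, in
\[
\OO\oplus\bigl(\mathscr J\otimes\langle e_4,\dots,e_r\rangle\bigr)\oplus\mathscr J(-\Delta^\sharp)\,\lambda_j(v).
\]
This is a locally free subalgebra. It equals $\sC_{\lambda_j(v)}$ near $x_j$, and it equals $\sC^\sharp$ outside $\Delta^\sharp$. By Lemmas~\ref{lem:order} and~\ref{lem:modification}(1), it contains the coefficients of $\omega_v$.

Consider the invertible $\sR^\sharp$-submodules of $\sL^\sharp$ that equal $\sL^\sharp$ outside $\Delta^\sharp$ and are generated along $\Delta^\sharp$ by local lifts of $\sigma$. They exist locally, and they form a torsor on $\Delta^\sharp\setminus\Sigma$ under
\[
\sC^\sharp(-\Delta^\sharp)\big/\bigl(\sR^\sharp\cap\sC^\sharp(-\Delta^\sharp)\bigr)\cong\mathscr K .
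\]
Since $H^1(\Delta^\sharp,\mathscr K)=0$, the map
\[
H^1(\Delta^\sharp\setminus\Sigma,\mathscr K)\longrightarrow\bigoplus_jH^2_{x_j}(\Delta^\sharp,\mathscr K)
\]
is injective. Local cohomology is unchanged by completion, so the $j$th component of this map is restriction to the punctured formal neighbourhood of $x_j$. There the torsor is trivial by Proposition~\ref{prop:sufficient}(1). Hence it has a global section $\sM$.

The sheaf $\sM$ is locally free on $X^\sharp\setminus\Sigma$. By Proposition~\ref{prop:sufficient}(2) it is trivial on the punctured formal neighbourhood of each $x_j$. So its reflexive extension to $X^\sharp$ is locally free, and Lemma~\ref{lem:lattice} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3$ we take the manifold $X^\sharp$. Its spectral base is given by Theorem~\ref{thm:global}(1) and birational invariance. It shares the neighbourhood $X\setminus B$ of $\Sigma$ with $X$, so assertion (1) follows from Propositions~\ref{prop:empty} and~\ref{prop:nonempty}.

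For assertion (2), let $v\neq0$. Outside $\Sigma$, multiplication by $\omega_v$ makes $\sC^\sharp$ a Higgs bundle with datum $s_v$. At $x_j$, Lemma~\ref{lem:order} gives $\tau\neq0$ with $\sA_v\subset\sC_\tau$. Proposition~\ref{prop:sufficient} provides a free $\tau$-lattice $M\subset L_{0,\tau}$. Then $H^0(U,M)\times O^{r-3}$ is a Higgs bundle with datum $s_v$ over the completed local ring.

For $n>3$ we take $X^\sharp\times\PP^{n-3}$. It has the same symmetric differentials as $X^\sharp$, hence the same spectral base. Higgs bundles can be pulled back from $X^\sharp$ and restricted to a slice $X^\sharp\times\{z\}$, and both operations preserve the spectral datum. So both assertions carry over.
\end{proof}

\end{document}
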